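\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}

\title{\Large\bf Non-coercive first order Mean Field Games\\ with general dynamics and semiconcave costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider first order Mean Field Games in $\R^d$ with a convex Hamiltonian and semiconcave costs, assuming no coercivity, strict convexity or bracket condition. We prove that a solution exists for every initial probability measure. The characteristic flow is well defined outside a Lebesgue null set, and every solution is the push-forward of the initial measure through this flow whenever that measure does not charge the exceptional set. For control-affine dynamics with quadratic cost the exceptional set has Hausdorff dimension at most $d-1$, which is optimal. The main step is the uniqueness of optimal trajectories, which in this generality can fail even at points where the value function is differentiable.
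\end{abstract}

\section{Introduction}

This paper concerns the Mean Field Game (MFG) system
\begin{equation}\label{MFG}
\left\{\begin{array}{lll}
(i)& -\partial_t u+H(x,t,Du,m(t))=0&\text{in }\R^d\times(0,T),\\
(ii)& \partial_t m-\diver\big(m\,H_p(x,t,Du,m(t))\big)=0&\text{in }\R^d\times(0,T),\\
(iii)& m(0)=m_0,\quad u(x,T)=G(x,m(T))&\text{on }\R^d,
\end{array}\right.
\end{equation}
where $H$ is convex in $p$ and may degenerate in an arbitrary way. The model case is
\begin{equation}\label{model}
H(x,t,p,\mu)=\tfrac12|\sigma(x,t)^Tp|^2-b(x,t)\cdot p-F(x,t,\mu),
\end{equation}
with a matrix $\sigma$ of any, possibly varying, rank. It describes players who move according to $\dot\gamma=b(\gamma,s)+\sigma(\gamma,s)\alpha$ and minimize
\[
\int_t^T\Big[\tfrac12|\alpha(s)|^2+F(\gamma(s),s,m(s))\Big]ds+G(\gamma(T),m(T)).
\]

MFG theory goes back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}; see \cite{C} for the coercive first order case. Mannucci, Marchi, Mariconda and Tchou \cite{MMMT} treated the Grushin case $d=2$, $b=0$, $\sigma=\mathrm{diag}(1,h(x_1))$. They proved that a solution exists and that $m$ is the push-forward of $m_0$ through the characteristic flow. There $h,F,G$ are bounded in $C^2$, $m_0$ has a compactly supported $C^{2,\delta}$ density, and the proof uses that $\{h=0\}$ is totally disconnected and negligible.

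Results of this type are known for several other structures: triangular analytic matrices \cite{MMMT2}, control of the acceleration \cite{AMMT}, linear systems \cite{CM}, and Heisenberg-type groups \cite{MMT,CMMT}. Gianatti and Silva \cite{GS} construct Lagrangian equilibria for control-affine systems in which $\sigma$ has full column rank; the almost everywhere uniqueness of optimal trajectories is a hypothesis of their uniqueness theorem. Carlini, Coscetti and Silva \cite{CCS} prove existence, and uniqueness under monotonicity, for time-measurable data, semiconcave couplings and $m_0\in L^q$, when the players choose their velocity in a fixed convex compact set.

Our aim is a theorem which requires no structure of the dynamics and only one-sided second order bounds on the costs. As observed in \cite{MMMT}, the issue is the uniqueness of optimal trajectories, and two approaches to it are known. For smooth data, $Du$ determines the initial costate and the Cauchy--Lipschitz theorem applies to the Hamiltonian system; see \cite[Chapter 7]{CS}. For $H=\frac12|p|^2-F$ with semiconcave costs, the drift $-Du$ is one-sided Lipschitz and its flow is unique almost everywhere \cite{CSo,LS}. Neither approach applies when the dynamics are degenerate and the costs are nonsmooth. The drift need not be one-sided Lipschitz (take $\sigma=e_1$ and $u=-|x_1+x_2|$), and a continuum of optimal trajectories may start from a point of differentiability of $u$.

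We replace them with two arguments. The first turns a second order lower bound on $u$ at the starting point into a Lipschitz bound, integrated in time, on the Hamiltonian system along the trajectory. The second shows that the branching of optimal trajectories forces a concentration of Monge--Amp\`ere mass at the starting point.

\medskip
\noindent\underline{Notations and Assumptions}.
Let $\cP$ be the set of Borel probability measures on $\R^d$ with the narrow topology, $\cL^d$ the Lebesgue measure, and $\ev_t(\gamma)=\gamma(t)$. Semiconcavity is always meant with a linear modulus, and $Du$, $D^+u$ are the gradient and the superdifferential in $x$. A \emph{c-c hypersurface} is the graph, in some orthonormal coordinates, of a difference of two convex functions on $\R^{d-1}$. In the following assumptions all the constants are independent of $t\in[0,T]$ and $\mu\in\cP$.
\begin{itemize}
\item[(H1)] $H(x,t,p,\mu)$ is Borel in $t$, continuous in $(x,p,\mu)$, and convex and differentiable in $p$. The function $G$ is continuous.
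\item[(H2)] For every $R$ there is $C_R$ such that, for $|x|,|p|\le R$: $|H|+|G|\le C_R$; $H_p$ is $C_R$-Lipschitz in $(x,p)$; $H+C_R|x|^2$ is convex in $x$; and $G-C_R|x|^2$ is concave in $x$.
\item[(H3)] There are $C_0\ge0$ and $0\le\rho\in C^1(\R^d)$, with $\rho(x)\to\infty$ as $|x|\to\infty$, such that
\[
G\ge -C_0,\qquad H(x,t,0,\mu)\le C_0,\qquad H(x,t,-D\rho(x),\mu)\le H(x,t,0,\mu)+C_0.
\]
\item[(H4)] Set $\ell:=p\cdot H_p-H+C_0$, which is nonnegative. For every $p\in\R^d$ and a.e.\ $x\in B_R$,
\[
|D_xH|\le C_R(1+|p|)(1+\ell).
\]
\end{itemize}
Assumptions (H3) and (H4) serve to exclude the blow-up of the state and of the costate.

\begin{example}\label{ex}
In \eqref{model}, let $\sigma,b$ be Borel, and locally bounded and locally $C^{1,1}$ in $x$ uniformly in $t$. Let $F,G$ be continuous in $(x,\mu)$, bounded below, and locally bounded and locally semiconcave in $x$ uniformly in $(t,\mu)$, with $F$ Borel in $t$. Then (H1)--(H4) hold as soon as $|\sigma^TD\rho|+|b\cdot D\rho|$ is bounded for some $\rho$ as in (H3).

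The choice $\rho=\log(1+|x|^2)$ covers all $\sigma,b$ of linear growth, such as Grushin dynamics with an arbitrary zero set, the Heisenberg group and control of the acceleration. A smooth homogeneous norm, modified near the origin, covers every Carnot group. The assumptions also hold with $\frac1r|\sigma^Tp|^r$, $r\ge2$, in place of the quadratic term, and for the Hamiltonians of \cite{CCS}.
\end{example}

Since $m$ may be singular, the drift has to be defined at some points where $Du$ does not exist. Given $m$ and a semiconcave $u$, let $\cD$ be the set of $(x,t)$ such that $H_p(x,t,\cdot,m(t))$ is constant on $D^+u(x,t)$, and call this constant $-V(x,t)$. The set $\cD$ is Borel and contains every point where $Du$ exists, and $V$ is Borel and locally bounded. For \eqref{model}, $\cD$ is the set where $u$ is differentiable along the columns of $\sigma$, in agreement with the $G$-differentiability of \cite{MMMT}. An \emph{integral curve} of $V$ is an absolutely continuous curve with $(\gamma(t),t)\in\cD$ and
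\begin{equation}\label{flow}
\dot\gamma(t)=V(\gamma(t),t)\qquad\text{for a.e. }t.
\end{equation}

\begin{definition}\label{def}
A solution of \eqref{MFG} is a pair $(u,m)$, with $m\in C([0,T];\cP)$, which satisfies $(iii)$ and the following conditions:
\begin{itemize}
\item[1)] $u$ is bounded below, locally Lipschitz on $\R^d\times[0,T]$, locally semiconcave in $x$ uniformly in $t$, and solves $(i)$ almost everywhere;
\item[2)] the measure $m(t)(dx)\,dt$ is concentrated on $\cD$, and $\partial_tm+\diver(mV)=0$ in the sense of distributions.
\end{itemize}
\end{definition}

When $H$ is continuous, 1) is equivalent to $u$ being a locally Lipschitz viscosity solution which is bounded below; see Remark \ref{visc}.

\begin{theorem}\label{main}
Assume {\rm(H1)--(H4)} and let $m_0\in\cP$.
\begin{enumerate}
\item System \eqref{MFG} has a solution.
\item For every solution $(u,m)$ there is a Borel set $\Sigma$, with $\cL^d(\Sigma)=0$, such that exactly one integral curve $X(x,\cdot)$ of $V$ on $[0,T]$ starts from each $x\notin\Sigma$. It is the unique optimal trajectory from $x$, and $Du$ exists at $(X(x,t),t)$ for all $t$. If $m_0(\Sigma)=0$, then
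\begin{equation}\label{push}
m(t)=X(\cdot,t)_\#m_0\qquad\text{for all }t\in[0,T].
\end{equation}
\item If $m_0$ is absolutely continuous, so is every $m(t)$. If moreover $m_0\in L^q$, $1\le q\le\infty$, vanishes outside $B_R$, then $\|m(t)\|_{L^q}\le K_R^{1-1/q}\|m_0\|_{L^q}$, where $K_R$ depends only on $R,d,T$ and on the quantities in {\rm(H2)--(H4)}.
\item If $H$ has the form \eqref{model}, with $\sigma,b$ as in Example \ref{ex}, then $\Sigma$ has Hausdorff dimension at most $d-1$. So \eqref{push} holds for every $m_0$ which vanishes on the sets of dimension at most $d-1$.
\item If $H$ is also locally semiconcave in $x$, uniformly in $(t,\mu)$ and locally uniformly in $p$, then $\Sigma$ is covered by countably many c-c hypersurfaces.
\end{enumerate}
\end{theorem}

\begin{remark}\label{d1}
When $m_0$ has compact support, the existence proof only involves measures supported in one fixed ball. It is then enough that $H$ and $G$ be defined and continuous on the space $(\cP_1,{\bf d}_1)$ of measures with finite first moment. In particular, Theorem \ref{main} contains \cite[Theorem 1.1]{MMMT}.
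\end{remark}

The next statement shows in which respects the theorem is sharp.

\begin{proposition}\label{sharp}
\begin{enumerate}
\item Let $m_0$ charge a c-c hypersurface and let $H=\frac12|p|^2$. There is $G$, locally $C^{1,1}$ in $x$ and satisfying {\rm(H1)--(H3)}, such that no solution has the form \eqref{push} for a Borel family $X(x,\cdot)$ of integral curves.
\item Let $0<\beta<1$. Points 2 and 3 of Theorem \ref{main} fail if the semiconvexity of $H$ in $x$, or the Lipschitz continuity of $H_p$ in $p$, is replaced by $C^{1,\beta}$ regularity of $H$ in that variable. Point 3 fails if $G$ is only $C^{1,\beta}$.
\item In the setting of Example \ref{ex}, a continuum of optimal trajectories may start from a point of differentiability of $u(\cdot,0)$.
\end{enumerate}
\end{proposition}

Thus the bound $d-1$ is optimal. For $C^{1,1}$ data, the measures $m_0$ for which \eqref{push} holds in every game are exactly those which charge no c-c hypersurface. For a Hamiltonian covered by neither Point 4 nor Point 5, we prove only that $\Sigma$ is Lebesgue null, and we do not know its dimension.

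Section \ref{sec:oc} deals with the control problem for a given $m$ and contains the uniqueness theorem for optimal trajectories. Section \ref{sec:ce} deals with the continuity equation, and Section \ref{sec:main} proves Theorem \ref{main}. The Appendix contains a lemma on convex functions and the proof of Proposition \ref{sharp}.

\section{The optimal control problem}\label{sec:oc}

In this section and in the next one we fix $\overline m\in C([0,T];\cP)$ and write $H(x,t,p)$ and $g(x)$ for $H(x,t,p,\overline m(t))$ and $G(x,\overline m(T))$. The constants $C$ may depend on the bounded set under consideration, but not on $\overline m$.

By (H2), $H$ and $g$ are locally Lipschitz in $(x,p)$ and in $x$ respectively. Let $\partial_xH$ be the subdifferential of the semiconvex function $H(\cdot,t,p)$. On bounded sets $H(\cdot,t,q)-H(\cdot,t,p)$ is $C|p-q|$-Lipschitz, so a comparison of directional derivatives gives
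\begin{equation}\label{incl}
\partial_xH(x,t,q)\subset\partial_xH(x,t,p)+C|p-q|\,\overline B_1 .
\end{equation}

Define
\[
L(x,t,v)=\sup_{p}\{-p\cdot v-H(x,t,p)\},\qquad J_t(\gamma)=\int_t^TL(\gamma,s,\dot\gamma)\,ds+g(\gamma(T)).
\]
The value function $u(x,t)$ is the infimum of $J_t$ over the absolutely continuous curves with $\gamma(t)=x$. We have
\begin{equation}\label{leg}
L(x,t,v)=-p\cdot v-H(x,t,p)\qquad\text{if }v=-H_p(x,t,p).
\end{equation}
In the case \eqref{model}, $L(x,t,v)=\min\{\frac12|\alpha|^2+F:\ v=b+\sigma\alpha\}$.

By (H3), $L\ge-C_0$ and $L\ge D\rho(x)\cdot v-2C_0$. Therefore
\begin{equation}\label{conf}
\max_{[t,\tau]}\rho(\gamma)\le\rho(\gamma(t))+\int_t^\tau L(\gamma,s,\dot\gamma)\,ds+3C_0T
\end{equation}
for every absolutely continuous curve. Along the solutions of $\dot\gamma=-H_p(\gamma,s,0)$, convexity and (H3) give $\frac{d}{ds}\rho(\gamma)\le C_0$, so these solutions exist up to time $T$. It follows that $u$ is bounded below and locally bounded. By \eqref{conf}, almost optimal curves starting in a bounded set stay in a bounded set.

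\begin{lemma}[Compactness]\label{comp}
Let $H_n$ be Borel functions, continuous in $(x,p)$ and locally bounded uniformly in $n$, such that $H_n(\cdot,s,\cdot)\to H(\cdot,s,\cdot)$ locally uniformly for every $s$. Set $L_n=\max_{|p|\le n}\{-p\cdot v-H_n\}$. Let $y_n$ be uniformly bounded, absolutely continuous curves with $\sup_n\int_t^TL_n(y_n,s,\dot y_n)\,ds<\infty$. Then a subsequence converges uniformly to an absolutely continuous curve $y$, and
\[
\int_t^TL(y,s,\dot y)\,ds\le\liminf_n\int_t^TL_n(y_n,s,\dot y_n)\,ds .
\]
\end{lemma}

\begin{proof}
Along $y_n$ we have $L_n\ge-C$, and $L_n\ge k|\dot y_n|-C(k)$ for $n\ge k$. Hence the $\dot y_n$ are equi-integrable. For a subsequence realizing the lower limit, $y_n\to y$ uniformly and $\dot y_n\rightharpoonup\dot y$ in $L^1$. The lower limit is then at least $\int_t^T[-p\cdot\dot y-H(y,s,p)]\,ds$ for every bounded measurable $p(\cdot)$. Let $p(s)$ be the best choice among the first $k$ terms of a dense sequence, and let $k\to\infty$ by monotone convergence.
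\end{proof}

Taking $H_n=H$, we see that optimal trajectories exist. The Dynamic Programming Principle holds in its usual form:
\begin{equation}\label{dpp}
u(y(t),t)\le\int_t^\tau L(y,s,\dot y)\,ds+u(y(\tau),\tau)
\end{equation}
for every absolutely continuous $y$, with equality along optimal trajectories. Restrictions to $[\tau,T]$ and concatenations of optimal trajectories are optimal.

\subsection{Necessary conditions for the optimal trajectories}

The following Hamiltonian inclusion is of a type due to Clarke \cite{Cl}. We prove it under our growth assumptions, following his use of Ekeland's principle.

\begin{proposition}\label{pmp}
For every optimal trajectory $\gamma$ for $u(x,t)$ there is a Lipschitz arc $p$ such that
\begin{equation}\label{ham}
\dot\gamma=-H_p(\gamma,s,p),\quad \dot p\in\partial_xH(\gamma,s,p)\quad\text{a.e.},\qquad p(T)\in D^+g(\gamma(T)).
\end{equation}
We call $(\gamma,p)$ an \emph{optimal pair}. For $|x|\le R$, all optimal pairs satisfy $|\gamma|+|p|+|\dot\gamma|+|\dot p|\le C$.
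\end{proposition}

\begin{proof}
We begin with the bound. By \eqref{conf} and \eqref{leg}, $\gamma$ and $\int_t^T\ell(\gamma,s,p)\,ds$ are bounded. The inequality (H4) extends to all the elements of $\partial_xH$, since these are convex combinations of limits of gradients. Gronwall's lemma, applied backward from $T$, bounds $p$, and hence also $\dot\gamma$ and $\dot p$.

To construct $p$, let $g_n$ and $H_n-n^{-3}|p|^2$ be mollifications in $x$ of $g$ and $H$. Choose them so that $|g_n-g|+|H_n-H|\le2/n$ for $|p|\le n$, on a ball containing the $1$-neighbourhood of $\gamma$. The inequality (H4) is linear in $H$, so $H_n$ satisfies it on this ball with $\ell_n=p\cdot D_pH_n-H_n+C_0$ and a constant independent of $n$.

Let $L_n$ be as in Lemma \ref{comp}. The maximum defining it is attained at a unique point $P_n(x,s,v)$. Thus $L_n$ is $C^1$ in $(x,v)$, with $D_vL_n=-P_n$ and $D_xL_n=-D_xH_n(x,s,P_n)$. Maximality along the segment $[0,P_n]$ gives $P_n\cdot(v+D_pH_n)\le0$, that is,
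\begin{equation}\label{elln}
\ell_n(x,s,P_n)\le L_n(x,s,v)+C_0 .
\end{equation}

Consider $I_n(y)=\int_t^TL_n(y,s,\dot y)\,ds+g_n(y(T))$ on the complete metric space of the curves $y\in W^{1,1}$ with $y(t)=x$ and $\|y-\gamma\|_\infty\le1$. We have $\limsup I_n(\gamma)\le u(x,t)$, and Lemma \ref{comp} gives $\liminf(\inf I_n)\ge u(x,t)$. Ekeland's variational principle provides $\delta_n\to0$ and curves $y_n$ such that $\|\dot y_n-\dot\gamma\|_{L^1}\le\delta_n$, $I_n(y_n)\le I_n(\gamma)$, and $y_n$ minimizes $I_n(y)+\delta_n\|\dot y-\dot y_n\|_{L^1}$. Set
\[
p_n=P_n(y_n,s,\dot y_n),\qquad \pi_n(s)=Dg_n(y_n(T))-\int_s^TD_xH_n(y_n,r,p_n)\,dr .
\]
The derivative of $I_n$ at $y_n$ in a direction $z$ with $z(t)=0$ is $\int_t^T(\pi_n-p_n)\cdot\dot z\,ds$. Hence $\|\pi_n-p_n\|_\infty\le\delta_n$ for large $n$.

By (H4), \eqref{elln} and Gronwall's lemma, the $\pi_n$ are uniformly bounded, and so equi-Lipschitz. For large $n$ we get $|p_n|<n$, whence $\dot y_n=-D_pH_n(y_n,s,p_n)$. A subsequence of $\pi_n$ converges uniformly to some $p$, and the first equation in \eqref{ham} follows. For each $|z|\le1$, the inequality
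\[
H_n(y_n+z,s,p_n)\ge H_n(y_n,s,p_n)+\dot\pi_n\cdot z-C|z|^2
\]
passes to the weak-$*$ limit, which gives the inclusion. The terminal condition follows in the same way from the semiconcavity of $g_n$.
\end{proof}

\subsection{The value function and the Hamilton-Jacobi equation}

We perturb an optimal trajectory while keeping its costate fixed. This device, like the combination of hypotheses in (H2), comes from the work of Cannarsa and Wolenski \cite{CW} on the Mayer problem; see also \cite{CFS}. What matters here is to retain the nonnegative remainder $E_s$ below.

Let $(\gamma,p)$ be an optimal pair for $u(x,t)$, with $|x|\le R$. For $|z|\le1$ set
\begin{align*}
\Delta_s(z)&=u(\gamma(s)+z,s)-u(\gamma(s),s)-p(s)\cdot z,\\
E_s(z)&=H(\gamma(s)+z,s,p(s))-H(\gamma(s),s,p(s))-\dot p(s)\cdot z+C_*|z|^2 .
\end{align*}
We fix $C_*$ so that, for a.e.\ $s$, the function $E_s$ is convex and nonnegative. Let $\gamma+z_\zeta$ be the solution of
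\[
\dot y=-H_p(y,s,p(s)),\qquad y(t)=x+\zeta .
\]
By Gronwall's lemma, used in both directions of time, there are $r_0>0$ and $k\ge1$, depending only on $R$, with the following property. For each $s$, the map $\zeta\mapsto z_\zeta(s)$ is $k$-Lipschitz from $B_{r_0}$ into $B_1$ and fixes $0$, and the image of $B_r$ contains $B_{r/k}$ for $r\le r_0$.

\begin{lemma}\label{var}
For $|\zeta|<r_0$ and $\tau\in[t,T]$,
\begin{equation}\label{key}
\Delta_t(\zeta)+\int_t^\tau E_s(z_\zeta(s))\,ds\le\Delta_\tau(z_\zeta(\tau))+C|\zeta|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $z=z_\zeta$. By \eqref{leg}, the running cost of $\gamma+z$ on $[t,\tau]$ exceeds that of $\gamma$ by
\begin{multline*}
\int_t^\tau\big[-p\cdot\dot z-H(\gamma+z,s,p)+H(\gamma,s,p)\big]ds\\
=p(t)\cdot\zeta-p(\tau)\cdot z(\tau)-\int_t^\tau\big[E_s(z)-C_*|z|^2\big]ds .
\end{multline*}
Apply \eqref{dpp} to $\gamma+z$ and subtract the corresponding equality for $\gamma$.
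\end{proof}

Call $t\in(0,T)$ \emph{regular} if it is a Lebesgue point of $s\mapsto(H,H_p)(\cdot,s,\cdot)$, regarded as a map into the space of continuous functions on $\overline B_R\times\overline B_R$, for every $R$. Almost every time is regular, and all times are regular if $H$ is continuous. At a regular time $s$, an optimal pair satisfies $\dot\gamma(s)=-H_p(\gamma(s),s,p(s))$ in the classical sense (from the right, if $s$ is the initial time).

\begin{lemma}\label{value}
\begin{enumerate}
\item The function $u$ is locally Lipschitz, and locally semiconcave in $x$, with constants independent of $t$ and $\overline m$.
\item Every optimal pair for $u(x,t)$ satisfies $p(s)\in D^+u(\gamma(s),s)$ on $[t,T]$. If $Du(x,t)$ exists, so does $Du(\gamma(s),s)$ for all $s\in[t,T]$.
\item Every limit of gradients $Du(x_n,t)$, with $x_n\to x$, equals $p(t)$ for some optimal pair for $u(x,t)$.
\item The function $u$ solves $-\partial_tu+H(x,t,Du)=0$ almost everywhere, and in the viscosity sense if $H$ is continuous.
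\end{enumerate}
\end{lemma}

\begin{proof}
Since $p(T)\in D^+g(\gamma(T))$, we have $\Delta_T(z)\le C|z|^2$. So \eqref{key} with $\tau=T$ gives $\Delta_t(\zeta)\le C|\zeta|^2$. This proves the Lipschitz continuity and the semiconcavity in $x$. Applied to the restrictions of $(\gamma,p)$, it also proves $p(s)\in D^+u(\gamma(s),s)$. The Lipschitz continuity in time follows from the equality in \eqref{dpp}, because $\dot\gamma$ and $L$ are bounded along $\gamma$. If $\Delta_t(\zeta)=o(|\zeta|)$, then \eqref{key} gives $\Delta_\tau(z)\ge-o(|z|)$, which completes Point 2.

For Point 3, take optimal pairs for $u(x_n,t)$ and extract a uniform limit. It solves \eqref{ham}, as in the proof of Proposition \ref{pmp}, and it is optimal by Lemma \ref{comp} and the continuity of $u$.

For Point 4, let $t$ be regular. If $(q,a)$ is a space-time supergradient of $u$ at $(x,t)$, apply \eqref{dpp} on $[t,t+\delta]$ to the solution of $\dot y=-H_p(y,s,q)$, $y(t)=x$. This gives $0\le\delta(a-H(x,t,q))+o(\delta)$. If $(q,a)$ is a subgradient, the equality in \eqref{dpp} along an optimal trajectory, together with $L\ge-q\cdot v-H(\cdot,\cdot,q)$, gives $0\ge\delta(a-H(x,t,q))+o(\delta)$.
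\end{proof}

Let $\cD$ and $V$ be defined from $u$ and $\overline m$ as in the Introduction.

\begin{lemma}\label{drift}
Every optimal trajectory is an integral curve of $V$.
\end{lemma}

\begin{proof}
Let $\gamma$ be optimal on $[t,T]$, let $s\in(t,T)$ be regular, and let $q$ be a limit of gradients of $u(\cdot,s)$ at $\gamma(s)$. By Lemma \ref{value}, there is an optimal pair starting from $(\gamma(s),q)$ at time $s$. The concatenation of $\gamma$ with its trajectory is optimal, hence differentiable at $s$. Comparing left and right derivatives, we find $H_p(\gamma(s),s,q)=-\dot\gamma(s)$.

The solutions $q$ of this equation are the minimizers of the convex function $H(\gamma(s),s,q)+q\cdot\dot\gamma(s)$, so they form a convex set. Since $D^+u$ is the convex hull of the limits of gradients \cite[Theorem 3.3.6]{CS}, the equation holds on all of $D^+u(\gamma(s),s)$.
\end{proof}

\subsection{Uniqueness of the optimal trajectories}

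\begin{theorem}\label{uniq}
Fix $t\in[0,T)$ and let $\Sigma_t$ be the set of the points $x$ with more than one optimal trajectory for $u(x,t)$.
\begin{enumerate}
\item If $u(x+\zeta,t)\ge u(x,t)+q\cdot\zeta-K|\zeta|^2$ for some $q,K$ and all small $\zeta$, then $x\notin\Sigma_t$. In particular $\cL^d(\Sigma_t)=0$.
\item Under the assumption of Point 5 of Theorem \ref{main}, $x\notin\Sigma_t$ whenever $Du(x,t)$ exists.
\item Under the assumption of Point 4 of Theorem \ref{main}, $\Sigma_t$ has Hausdorff dimension at most $d-1$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Points 1 and 2]
1. All the optimal pairs for $u(x,t)$ have $p(t)=q$, by Lemma \ref{value}. Fix one of them, $(\gamma,p)$. Below, $K$ denotes constants which may depend on $x$. From \eqref{key} with $\tau=T$,
\[
\int_t^TE_s(z_\zeta(s))\,ds\le K|\zeta|^2\qquad\text{for small }\zeta .
\]
Integrate over $\zeta\in B_{3kr}$. The map $\zeta\mapsto z_\zeta(s)$ is $k$-Lipschitz and its image contains $B_{3r}$, so for small $r$
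\begin{equation}\label{omega}
\int_t^T\omega_s(r)\,ds\le Kr,\qquad\text{where}\quad\omega_s(r):=\frac1{r\,\cL^d(B_r)}\int_{B_{3r}}E_s(z)\,dz .
\end{equation}
The function $E_s$ is convex and nonnegative. Its value at a point of $\overline B_{2r}$ is at most its mean on the ball of radius $r$ about that point, so $E_s\le r\omega_s(r)$ on $\overline B_{2r}$. Consequently all the subgradients of $E_s$ on $\overline B_r$ have norm at most $\omega_s(r)$.

Let $(\tilde\gamma,\tilde p)$ be another optimal pair and let $[t,t_0]$ be the largest interval on which the two pairs agree. Suppose that $t_0<T$. For small $\tau>0$, let $r$ and $\delta$ be the maxima of $|\tilde\gamma-\gamma|$ and $|\tilde p-p|$ on $[t_0,t_0+\tau]$. With $z=\tilde\gamma-\gamma$, inclusion \eqref{incl} gives
\[
\dot{\tilde p}-\dot p\in\partial E_s(z)-2C_*z+C\delta\,\overline B_1 .
\]
Integrate, apply \eqref{omega} with a radius slightly larger than $r$, and let that radius decrease to $r$. Using also the equation for $\gamma$, we obtain
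\[
\delta\le Kr+C\tau(r+\delta),\qquad r\le C\tau(r+\delta).
\]
Hence $r+\delta\le(K+2)C\tau(r+\delta)$, which forces $r=\delta=0$ for small $\tau$. This contradicts the choice of $t_0$. Finally, a semiconcave function has a second order Taylor expansion at almost every point by Alexandrov's theorem, so $\cL^d(\Sigma_t)=0$.

2. Now $H(\cdot,s,p)$ is locally $C^{1,1}$. By \eqref{incl}, system \eqref{ham} is an ordinary differential equation with locally Lipschitz right-hand side, and its initial datum is $(x,Du(x,t))$.
\end{proof}

Point 3 relies on the following lemma, proved in the Appendix. For a convex function $\varphi$ with Legendre transform $\varphi^*$, write
\[
W_x(\xi)=\varphi^*(\xi)+\varphi(x)-\xi\cdot x\ \ge0 .
\]

\begin{lemma}\label{convex}
Let $\varphi:\R^d\to\R$ be convex, Lipschitz, and strictly convex on some ball, and let $R>0$. There are a constant $C$ and smooth fields of symmetric matrices $M_n(y)\ge I$, $n\ge1$, such that:
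\begin{itemize}
\item[(a)] $\displaystyle\int_{B_{R+1}}\det M_n\,dy\le Cn^d$;
\item[(b)] if $|y-x|\le2^{-n}$, $\xi_0\in\partial\varphi(x)$ and $\pi\in\R^d$, then
$M_n(y)^{-1}\pi\cdot\pi\le C\big(W_x(\xi_0+\pi)+2^{-n}\big)$.
\end{itemize}
\end{lemma}

The idea of bounding the dimension of a singular set by means of Monge--Amp\`ere mass appears in Mooney's work \cite{Mo}. Step 3 below is a continuous time form of the ``elliptical potential'' argument of least squares estimation; see \cite{APS}.

\begin{proof}[Proof of Point 3]
We may take the initial time to be $0$. Let $x\in\Sigma_0\cap B_R$, and let $(\gamma,p)$ and $(\tilde\gamma,\tilde p)$ be optimal pairs from $x$ with $\gamma\ne\tilde\gamma$. Their controls are $\alpha=-\sigma(\gamma,s)^Tp$ and $\tilde\alpha=-\sigma(\tilde\gamma,s)^T\tilde p$. Set
\[
e(t)=\frac12\int_0^t|\tilde\alpha-\alpha|^2ds,\qquad t_0=\max\{t:e(t)=0\}<T .
\]
We work with $t\in[t_0,t_0+\tau]$, for a small $\tau>0$. The constants $C$ depend on $R$ and on the data, but not on $x$ or $\tau$.

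Let $B(s)$ be the Jacobian matrix of $b(\cdot,s)+\sigma(\cdot,s)\alpha(s)$ at $\gamma(s)$, and let $\dot Q=BQ$, $Q(0)=I$. Define
\[
S(s)=Q(s)^{-1}\sigma(\gamma(s),s),\qquad\Gamma(t)=\int_{t_0}^tSS^Tds,\qquad\pi(t)=Q(t)^T(p(t)-\tilde p(t)).
\]
Writing $f(x,s)=F(x,s,\overline m(s))$, the inclusion in \eqref{ham} reads $\dot p=-B^Tp-\xi$, with $\xi(s)\in D^+f(\gamma(s),s)$.

\smallskip
\emph{Step 1: a comparison inequality.}
Let $\gamma+z$ be the trajectory on $[0,t]$ which starts from $x+\zeta$ and has control $\alpha+\beta$. Suppose that $N:=|\zeta|+\|\beta\|_{L^1}\le2r_1$, where $r_1\in(0,1)$ is small and depends only on $R$ and the data. Since $\sigma$ and $b$ are $C^{1,1}$, Gronwall's lemma gives
\[
|z|\le CN,\qquad|z-\bar z|\le CN^2,\qquad\text{where}\quad\bar z(s)=Q(s)\Big(\zeta+\int_0^sS\beta\Big).
\]
Moreover $\frac{d}{ds}(p\cdot\bar z)=-\xi\cdot\bar z-\alpha\cdot\beta$. Therefore \eqref{dpp} and the semiconcavity of $f$ yield
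\begin{equation}\label{I}
\Delta_0(\zeta)\le\tfrac12\|\beta\|_{L^2}^2+\Delta_t(z(t))+CN^2 .
\end{equation}

Apply \eqref{I} to the pair $(\tilde\gamma,\tilde p)$, with $\zeta=0$ and $\beta=\alpha-\tilde\alpha$. In this case $N^2\le2\tau e(t)$. With $\tilde z=\tilde\gamma(t)-\gamma(t)$ we get
\begin{equation}\label{ztilde}
|\tilde z|^2\le C\tau e(t),\qquad u(\tilde\gamma(t),t)-u(\gamma(t),t)-\tilde p(t)\cdot\tilde z\le(1+C\tau)e(t).
\end{equation}
Since $u$ is semiconcave and $\tilde p(t)\in D^+u(\tilde\gamma(t),t)$, it follows that, for bounded $z$,
\[
\Delta_t(z)\le(1+C\tau)e(t)-(p(t)-\tilde p(t))\cdot z+C|z|^2 .
\]
Insert this bound in \eqref{I}, for a control $\beta$ supported in $[t_0,t]$, so that $\|\beta\|_{L^1}^2\le\tau\|\beta\|_{L^2}^2$. For some $\lambda=1+C\tau\ge1+\tau$ we obtain
\[
\pi(t)\cdot\zeta+\Delta_0(\zeta)-C_1|\zeta|^2+\int_{t_0}^t\Big[S(s)^T\pi(t)\cdot\beta(s)-\frac\lambda2|\beta(s)|^2\Big]ds\le\lambda e(t).
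\]
The choice $\beta(s)=\lambda^{-1}S(s)^T\pi(t)$ has $L^1$ norm at most $C\tau$, so it is admissible for small $\tau$. It gives
\begin{equation}\label{II}
\pi(t)\cdot\zeta+\Delta_0(\zeta)-C_1|\zeta|^2+\frac1{2\lambda}\Gamma(t)\pi(t)\cdot\pi(t)\le\lambda e(t)\qquad\text{for }|\zeta|\le r_1 .
\end{equation}

\smallskip
\emph{Step 2: passage to a convex function.}
For a large $C_2\ge C_1$, the function $C_2|y|^2-u(y,0)$ is strictly convex on $B_{R+2}$. Let $\varphi$ be a convex Lipschitz function on $\R^d$ which agrees with it on $B_{R+1}$. Then $\xi_0=2C_2x-p(0)$ belongs to $\partial\varphi(x)$, and
\[
W_x(\xi_0+\pi(t))=\sup_{\zeta\in\R^d}\big\{\pi(t)\cdot\zeta-\varphi(x+\zeta)+\varphi(x)+\xi_0\cdot\zeta\big\}.
\]
The expression in braces is concave in $\zeta$, and equals $\pi(t)\cdot\zeta+\Delta_0(\zeta)-C_2|\zeta|^2$ for $|\zeta|\le r_1$. It vanishes at $0$, and it is negative for $|\zeta|=r_1$ if $C_2$ is large enough, independently of $x$. So the supremum is attained in $B_{r_1}$, and \eqref{II} gives
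\[
W_x(\xi_0+\pi(t))+\frac1{2\lambda}\Gamma(t)\pi(t)\cdot\pi(t)\le\lambda e(t).
\]
Let $h=2^{-n}$ and $|y-x|\le h$. With $M_n$ and $C$ from Lemma \ref{convex}, set $A(t)=2C^{-1}M_n(y)^{-1}+\Gamma(t)$. Then
\begin{equation}\label{III}
\tfrac12A(t)\pi(t)\cdot\pi(t)\le\lambda^2(e(t)+h).
\end{equation}

\smallskip
\emph{Step 3: growth of the determinant.}
We have $|\tilde\alpha-\alpha-S^T\pi|\le C|\tilde z|$. By \eqref{ztilde} and Young's inequality, $\dot e\le\frac\lambda2|S^T\pi|^2+Ce$. On the other hand,
\[
|S^T\pi|^2\le\tr(S^TA^{-1}S)\,A\pi\cdot\pi=\Big(\frac d{dt}\log\det A\Big)A\pi\cdot\pi .
\]
Together with \eqref{III}, this gives
\[
\frac d{dt}\log(e+h)\le\lambda^3\,\frac d{dt}\log\det A+C .
\]
Integrate over $[t_0,t_0+\tau]$. Since $e(t_0)=0$, $\Gamma(t_0)=0$ and $A\le CI$, we find
\begin{equation}\label{IV}
2^n\,e(t_0+\tau)\le C\big(\det M_n(y)\big)^{\lambda^3}\qquad\text{whenever }|y-x|\le2^{-n}.
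\end{equation}

\smallskip
\emph{Step 4: covering.}
Given $\eps\in(0,1)$, choose $\tau$ so that $\lambda^{-3}>1-\eps$. Since $e(t_0+\tau)>0$, estimate \eqref{IV} shows that $x$ belongs to one of the sets
\[
Z_j=\big\{x\in B_R:\ \det M_n\ge2^{n(1-\eps)}\text{ on }B_{2^{-n}}(x)\text{ for all }n\ge j\big\}.
\]
By Lemma \ref{convex}(a), for $n\ge j$ a $2^{1-n}$-separated subset of $Z_j$ has at most $Cn^d2^{n(d-1+\eps)}$ points. Hence each $Z_j$ has dimension at most $d-1+\eps$, and so does $\Sigma_0\cap B_R$. As $\eps$ and $R$ are arbitrary, the proof is complete.
\end{proof}

\section{The continuity equation}\label{sec:ce}

Let $w$ be any function satisfying condition 1) of Definition \ref{def} for the Hamiltonian $H(x,t,p)$, with $w(\cdot,T)=g$, and let $V_w$ be its drift. We shall see that $w=u$.

\begin{lemma}[Verification]\label{verif}
Every absolutely continuous curve satisfies
\[
w(\gamma(t),t)\le\int_t^\tau L(\gamma,s,\dot\gamma)\,ds+w(\gamma(\tau),\tau),
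\]
with equality if $\gamma$ is an integral curve of $V_w$. In particular $w\le u$.
\end{lemma}

\begin{proof}
Let $w_\eps=\kappa_\eps*w$ be a mollification in $x$. Both $Dw_\eps$ and $\partial_tw_\eps=\kappa_\eps*H(\cdot,t,Dw)$ are locally Lipschitz in $x$, uniformly in $t$. So the chain rule holds, and for a.e.\ $s$
\[
\frac d{ds}w_\eps(\gamma(s),s)=\int\kappa_\eps(\gamma(s)-y)\big[H(y,s,Dw(y,s))+Dw(y,s)\cdot\dot\gamma(s)\big]dy .
\]
The bracket is at least $-L(\gamma,s,\dot\gamma)-C\eps$, which gives the inequality. As $y\to\gamma(s)$, the cluster points of $Dw(y,s)$ lie in $D^+w(\gamma(s),s)$. For an integral curve, \eqref{leg} then shows that the bracket tends to $-L(\gamma,s,\dot\gamma)$. We conclude by dominated convergence.
\end{proof}

By \eqref{conf} and the lower bound on $w$, the integral curves of $V_w$ starting in $\overline B_R$ remain in a ball $B_{R'}$, whatever their interval of definition.

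\subsection{Existence of the flow and bounds on the density}

\begin{proposition}\label{compr}
We have $w=u$. Consequently, the integral curves of $V$ on $[t,T]$ are exactly the optimal trajectories. If $X(x,\cdot)$ denotes the optimal trajectory from $x\notin\Sigma_0$ at time $0$, then
\begin{equation}\label{jac}
X(\cdot,s)_\#\big(\cL^d|_{B_R}\big)\le K_R\,\cL^d\qquad\text{for all }s\in[0,T],\ R>0,
\end{equation}
with $K_R$ independent of $\overline m$.
\end{proposition}

\begin{proof}
Fix $t$ and $R$. Let $\chi\ge0$ be smooth, compactly supported and equal to $1$ on $B_{R'+1}$. Let $H^\eps$ be a mollification of $H$ in $(x,p)$, and set $V_\eps=-\chi H^\eps_p(x,s,Dw_\eps)$. On the relevant compact set, $0\le H^\eps_{pp}\le CI$ and $D^2w_\eps\le CI$. Hence
\[
\diver V_\eps=-D\chi\cdot H^\eps_p-\chi\tr H^\eps_{px}-\chi\tr(H^\eps_{pp}D^2w_\eps)\ge-C .
\]
Let $\eta_\eps$ be the image of $\cL^d|_{B_R}$ in $C([t,T];\R^d)$ under the flow of $V_\eps$ starting at time $t$. Then $(\ev_s)_\#\eta_\eps\le K\cL^d$, with $K=e^{CT}$. The curves are equi-Lipschitz, so a subsequence of $\eta_\eps$ converges narrowly to some $\eta$ satisfying the same bound.

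The fields $V_\eps$ converge to $\chi V_w$ in $L^1$. For a continuous, compactly supported field $c$, the bound on the marginals gives
\[
\int\max_\tau\Big|\gamma(\tau)-\gamma(t)-\int_t^\tau c(\gamma,s)\,ds\Big|\,d\eta_\eps(\gamma)\le K\|V_\eps-c\|_{L^1}.
\]
Let $\eps\to0$, and then let $c\to\chi V_w$ in $L^1$, using the bound on the marginals of $\eta$. We find that $\eta$-a.e.\ curve solves $\dot\gamma=\chi V_w$ and lies, at almost every time, at a point where $Dw$ exists. As long as it stays in $B_{R'+1}$, such a curve is an integral curve of $V_w$. Therefore it never leaves $B_{R'}$, and it is an integral curve on all of $[t,T]$.

Lemma \ref{verif} now gives $w(x,t)\ge u(x,t)$ for a.e.\ $x\in B_R$, so $w=u$. The second assertion follows from Lemmas \ref{drift} and \ref{verif}. For $t=0$, Theorem \ref{uniq} shows that $\eta$ is the image of $\cL^d|_{B_R}$ under $x\mapsto X(x,\cdot)$, which proves \eqref{jac}. The constant is uniform by Lemma \ref{value}.
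\end{proof}

\begin{remark}\label{visc}
Let $H$ be continuous, and let $w$ be a locally Lipschitz viscosity solution, bounded below, with $w(\cdot,T)=g$. Then again $w=u$. Indeed, the inequality in Lemma \ref{verif} does not use semiconcavity, so $w\le u$. Conversely, for $0<\theta<1$ and $k>0$, the function
\[
(1-\theta)\min\{u,\,k-C_0(T-t)\}-\theta\big(\rho+C_0+2C_0(T-t)\big)
\]
is an almost everywhere subsolution, by (H3) and convexity, and hence a viscosity subsolution. It lies below $g$ at time $T$ and tends to $-\infty$ as $|x|\to\infty$. The comparison principle for Lipschitz functions on a bounded cylinder shows that it lies below $w$. Now let $k\to\infty$ and $\theta\to0$.
\end{remark}

\subsection{Representation and uniqueness of the solution}

As in \cite{CH,MMMT}, we use Ambrosio's superposition principle \cite[Theorem 8.2.1]{AGS}. It states that a narrowly continuous curve of probability measures solving a continuity equation with a bounded Borel field consists of the time marginals of a probability measure on the integral curves of that field. Our drift is only locally bounded, so we first compactify.

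\begin{proposition}\label{super}
A curve $m\in C([0,T];\cP)$ satisfies condition 2) of Definition \ref{def} for the drift $V$ if and only if $m(t)=(\ev_t)_\#\eta$ for a probability measure $\eta$ concentrated on optimal trajectories.
\end{proposition}

\begin{proof}
Sufficiency follows from Lemma \ref{drift} and Fubini's theorem. For necessity, extend $V$ by zero outside $\cD$. Choose a smooth $\omega>0$ such that the map $\Theta(x)=\omega(x)(1,x)\in\R^{1+d}$ tends to $0$ at infinity and
\[
(|\Theta|+|D\Theta|)(1+|V|)\le1 .
\]
A series of cut-off functions with small enough coefficients will do. The map $\Theta$ is an embedding, with inverse $(a,y)\mapsto y/a$, and $\Theta(\R^d)\cup\{0\}$ is compact.

The curve $\Theta_\#m(t)$ solves the continuity equation for the bounded field which equals $D\Theta(x)V(x,t)$ at $\Theta(x)$ and vanishes elsewhere. To see this, let $\psi$ be a test function and $\chi$ a cut-off function equal to $1$ near $0$. Test the equation for $m$ with $\chi(x/k)[\psi(\Theta(x),t)-\psi(0,t)]$ and let $k\to\infty$. The term containing $D\chi$ is $O(1/k)$, and the mass of $m(t)$ is constant.

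Apply the superposition principle. Almost every curve so obtained stays in $\Theta(\R^d)\cup\{0\}$ and starts in $\Theta(\R^d)$. Until it first reaches $0$, it has the form $\Theta\circ\gamma$, where $\gamma$ is an integral curve of $V$; here we use that $m(t)\,dt$ is concentrated on $\cD$. Integral curves are bounded, so $0$ is never reached. Thus $\gamma$ is defined on $[0,T]$, and it is optimal by Proposition \ref{compr}.
\end{proof}

\section{Proof of the main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main}]
1. We use a fixed point argument on measures over curves, as in \cite{CC}. By Proposition \ref{pmp}, for each integer $k$ there is a compact set $\mathcal C_k\subset C([0,T];\R^d)$ which contains, for every $\overline m$, all the optimal trajectories starting in $\overline B_k$. The set
\[
\mathcal K=\big\{\eta\text{ probability measure}:\ (\ev_0)_\#\eta=m_0,\ \ \eta(\mathcal C_k)\ge m_0(\overline B_k)\text{ for all }k\big\}
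\]
is convex and narrowly compact. For $\eta\in\mathcal K$, let $\mathcal E(\eta)$ consist of the elements of $\mathcal K$ which are concentrated on optimal trajectories for $\overline m(t)=(\ev_t)_\#\eta$. This set is convex. It is nonempty, because the map sending $x$ to the set of optimal trajectories from $x$ has compact values and closed graph, and so has a Borel selection.

We claim that $\mathcal E$ has closed graph. Let $\eta_n\to\eta$, and let $H_n,g_n,u_n$ correspond to $\eta_n$. By (H1) and (H2), for each $t$ the functions $H_n$, $D_pH_n$, $g_n$ converge locally uniformly to $H$, $H_p$, $g$. Let $\gamma_n$ be optimal for $u_n$, with $\gamma_n\to\gamma$. Lemma \ref{comp} gives
\[
J_0(\gamma)\le\liminf u_n(\gamma_n(0),0).
\]
Next take an optimal pair $(\gamma^*,p)$ for $u(\gamma(0),0)$ and solve $\dot y_n=-D_pH_n(y_n,s,p(s))$, $y_n(0)=\gamma_n(0)$. By Gronwall's lemma $y_n\to\gamma^*$ uniformly, and by \eqref{leg} the costs converge. Hence $\limsup u_n(\gamma_n(0),0)\le u(\gamma(0),0)$, and $\gamma$ is optimal. If $\eta_n'\in\mathcal E(\eta_n)$ and $\eta_n'\to\eta'$, then every curve in the support of $\eta'$ is a limit of curves in the supports of the $\eta_n'$. This proves the claim.

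The Kakutani--Fan--Glicksberg theorem provides $\eta\in\mathcal E(\eta)$. Let $m(t)=(\ev_t)_\#\eta$ and let $u$ be the corresponding value function. By Lemma \ref{value} and Proposition \ref{super}, $(u,m)$ is a solution.

2. Let $(u,m)$ be any solution and take $\overline m=m$. By Proposition \ref{compr}, $u$ is the value function, and the integral curves of $V$ are the optimal trajectories. Let $\Sigma$ be the union of $\Sigma_0$ and of the set where $Du(\cdot,0)$ does not exist. The diameter of the set of optimal trajectories from $x$ is upper semicontinuous in $x$, so $\Sigma$ is Borel; moreover $x\mapsto X(x,\cdot)$ is continuous outside $\Sigma$. The set $\Sigma$ is null by Theorem \ref{uniq}, and Lemma \ref{value} gives the differentiability along $X(x,\cdot)$. If $m_0(\Sigma)=0$, the measure $\eta$ of Proposition \ref{super} must be the image of $m_0$ under $x\mapsto X(x,\cdot)$. This is \eqref{push}.

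3. By \eqref{jac}, the preimage of a null set under $X(\cdot,t)$ is null, so $m(t)$ is absolutely continuous. For $q>1$ and $\phi\ge0$, H\"older's inequality and \eqref{jac} give
\[
\int\phi\,dm(t)=\int_{B_R}\phi(X(x,t))\,m_0(x)\,dx\le K_R^{1/q'}\|\phi\|_{L^{q'}}\|m_0\|_{L^q}.
\]
The case $q=1$ is the conservation of mass.

4 and 5. By Zaj\'{\i}\v{c}ek's theorem \cite{Z}, the points of non-differentiability of a convex function are covered by countably many c-c hypersurfaces. The same is then true of a locally semiconcave function. It remains to apply Points 3 and 2 of Theorem \ref{uniq}.
\end{proof}

\section{Appendix}

\subsection{A lemma on convex functions}

We regularize $\varphi$ by a logarithmic Laplace transform, a standard tool of convex geometry; see for instance \cite{K}.

\begin{proof}[Proof of Lemma \ref{convex}]
Let $\Lambda$ be the Lipschitz constant of $\varphi$. The domain of $\varphi^*$ lies in $\overline B_\Lambda$, and it has nonempty interior because $\varphi$ is strictly convex on a ball. For $h>0$ define
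\[
\varphi_h(y)=h\log\int e^{(\xi\cdot y-\varphi^*(\xi))/h}\,d\xi .
\]
Let $\nu$ be the probability measure with density proportional to $e^{-W_y/h}$. Then $D\varphi_h(y)$ is the mean of $\nu$, and $hD^2\varphi_h(y)$ is its covariance matrix. In particular $\varphi_h$ is smooth, convex and $\Lambda$-Lipschitz.

Let $K=\{W_y\le h\}$, a compact convex set. We claim that
\begin{equation}\label{cov}
(\xi_1-\xi_2)\otimes(\xi_1-\xi_2)\le C(d)\,h\,D^2\varphi_h(y)\qquad\text{for }\xi_1,\xi_2\in K .
\end{equation}
Since $W_y$ is convex with minimum $0$, the set $\{W_y\le jh\}$ has measure at most $j^d\cL^d(K)$ for $j\ge1$. So $\int e^{-W_y/h}\le C(d)\cL^d(K)$, and the density of $\nu$ is at least $c(d)/\cL^d(K)$ on $K$. Let $l$ be a linear function, with maximum and minimum on $K$ at $\xi_+$ and $\xi_-$. The two sets $\frac34\xi_\pm+\frac14K$ lie in $K$ and have $\nu$-measure at least $4^{-d}c(d)$. The values of $l$ on them differ by at least $\frac12l(\xi_+-\xi_-)$. Hence the variance of $l$ is at least $c'(d)\,l(\xi_+-\xi_-)^2$, which proves \eqref{cov}.

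Set $M_n=I+\sum_{k=0}^nD^2\varphi_{2^{-k}}$. This is the Jacobian matrix of an injective map which sends $B_{R+1}$ into the ball of radius $R+1+(n+1)\Lambda$. This proves (a).

For (b), we may assume that $W_x(\xi_0+\pi)<\infty$, so that $|\pi|\le2\Lambda$. Put
\[
h'=W_x(\xi_0+\pi)+(2\Lambda+1)2^{-n}.
\]
If $h'\ge1$, then (b) follows from $M_n\ge I$. Otherwise choose $k\in\{0,\dots,n\}$ with $h'\le2^{-k}\le2h'$. On the domain of $\varphi^*$ we have $W_y\le W_x+2\Lambda|x-y|$, so both $\xi_0$ and $\xi_0+\pi$ belong to $\{W_y\le2^{-k}\}$. By \eqref{cov}, $\pi\otimes\pi\le Ch'M_n(y)$, which is equivalent to $M_n(y)^{-1}\pi\cdot\pi\le Ch'$.
\end{proof}

\subsection{Counterexamples}

\begin{proof}[Proof of Point 1 of Proposition \ref{sharp}]
We adapt Gigli's converse to the Brenier--McCann theorem \cite{G}. Let $Z$ be a compact subset of the graph $\{x_d=\psi_1(x')-\psi_2(x')\}$, with $\psi_1,\psi_2$ convex and $m_0(Z)>0$. The convex function $\psi=\max\{x_d+\psi_2(x'),\psi_1(x')\}$ has at least two subgradients at each point of $Z$. Its Moreau envelope $\psi_T(y)=\min_x\{\psi(x)+|x-y|^2/2T\}$ is $C^{1,1}$.

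Composing $-\psi_T$ with a smooth truncation, we get a locally $C^{1,1}$ function $g\ge-\psi_T$ which is bounded below and equals $-\psi_T$ on $\{x+T\xi:x\in Z,\ \xi\in\partial\psi(x)\}$. For the terminal cost $g$, all the lines $x+t\xi$ with $x\in Z$ and $\xi\in\partial\psi(x)$ are optimal. Let $\eta$ be a measure on optimal trajectories, with initial marginal $m_0$, which splits the mass at each point of $Z$ equally between two such lines. Set $\nu=(\ev_T)_\#\eta$ and
\[
G(x,\mu)=g(x)+\int e^{-|x-y|^2}d(\mu-\nu)(y).
\]

Suppose that a solution has the form \eqref{push}. The curves $X(x,\cdot)$ are then optimal for the terminal cost $g+k$, where $k=G(\cdot,m(T))-g$. Adding the two optimality inequalities gives $k(X(\gamma(0),T))\le k(\gamma(T))$ for $\eta$-a.e.\ $\gamma$. Hence $\int k\,d(m(T)-\nu)\le0$. The Gaussian kernel is strictly positive definite, so $m(T)=\nu$ and $k=0$.

An optimal trajectory for $g$ has constant velocity $-Dg(\gamma(T))$, so it is determined by its endpoint. Therefore $\eta$ is the image of $m_0$ under $x\mapsto X(x,\cdot)$. This is impossible, because $\eta$ splits mass.
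\end{proof}

\begin{proof}[Proof of Point 2 of Proposition \ref{sharp}]
Let $d=1$, $1<r\le2$ and $G=0$. Set
\[
\phi(x)=\int_0^{|x|}y^\theta e^{-y^2}dy,\qquad a(t)=N\sin\frac{2\pi t}T,\qquad H=\frac{|p|^r}r+a'\phi-\frac{|a\phi'|^r}r .
\]
Then $u=a(t)\phi(x)$ is a bounded $C^1$ solution of the Hamilton-Jacobi equation, so the integral curves of its drift are optimal. The drift is
\[
V=-\operatorname{sgn}(ax)\,\big(|a|\,|x|^\theta e^{-x^2}\big)^{r-1}.
\]
If $r=2$ and $\theta=(1+\beta)/2$, then $H$ is smooth in $p$ and $C^{1,\beta}$ in $x$. If $r=1+\beta$ and $\theta=2/r$, then $H$ is $C^2$ in $x$ and $C^{1,\beta}$ in $p$. All the other assumptions hold, and in both cases $\theta(r-1)<1$.

For large $N$, every integral curve starting in $[-1,1]$ is therefore at $0$ at time $T/2$. Afterwards it may stay there or leave in either direction. So uniqueness fails on all of $[-1,1]$, and $m(T/2)=\delta_0$ for every $m_0$ supported in that interval.

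Finally, take $H=p^2/2$ and $G=|x|^{1+\beta}$. The density at time $T$ is $m_0(y+TG'(y))(1+TG''(y))$, which is unbounded if $m_0$ is a positive constant near $0$.
\end{proof}

\begin{proof}[Proof of Point 3 of Proposition \ref{sharp}]
Consider the dynamics $z''=\alpha$ for $s\in[0,1]$, with state $(z,z')\in\R^2$ starting from the origin. Let $\lambda=61/20$ and $a=\lambda(\lambda-1)(\lambda-2)(\lambda-3)$, so that $0<a<9/16$. Two applications of Hardy's inequality give $\int_0^1z^2s^{-4}ds\le\frac{16}9\int_0^1(z'')^2ds$. Hence the quadratic form
\[
q(z)=\int_0^1\big[(z'')^2-as^{-4}z^2\big]ds
\]
is positive definite. The function $z_*=s^\lambda$ solves $z_*''''=as^{-4}z_*$. Integrating by parts,
\[
q(z,z_*)=l(z(1),z'(1)),\qquad\text{where}\quad l(x)=z_*''(1)x_2-z_*'''(1)x_1 .
\]

Let $\chi:\R\to[0,1]$ be smooth, compactly supported and equal to $1$ on $[-1,1]$. Let $\kappa(y)=y^2/2$ for $|y|\le1$ and $\kappa(y)=|y|-1/2$ otherwise. Take as running and terminal costs
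\[
f(x,s)=-as^{2\lambda-4}\chi(x_1)\,\kappa(x_1/s^\lambda),\qquad g(x)=-\frac{l(x)^2}{2q(z_*)}\,\chi\Big(\frac{l(x)}{q(z_*)}\Big).
\]
The total cost of $z$ is at least $\frac12[q(z)-q(z,z_*)^2/q(z_*)]\ge0$. It vanishes for $z=\theta z_*$ with $|\theta|\le1$, and it can vanish only for multiples of $z_*$. So there is a continuum of optimal trajectories, and every costate has the form $\theta(z_*''',-z_*'')$. All the costates vanish at $s=0$, because $\lambda>3$.

The function $f$ is bounded, Lipschitz and semiconcave in $x$, with constants $Cs^{\lambda-4}$. After the change of time $s=t^{40}$ the Hamiltonian becomes
\[
40\,t^{39}\big[\tfrac12p_2^2-x_2p_1-f(x,t^{40})\big].
\]
Since $t^{39}s^{\lambda-4}=t$, it falls under Example \ref{ex}. By Point 3 of Lemma \ref{value}, $0$ is the only limit of gradients of $u(\cdot,0)$ at the origin. Hence $u(\cdot,0)$ is differentiable there.
\end{proof}

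\end{document}
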